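\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{The Fano normal function along the Hesse pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the surface of lines of a smooth cubic threefold $V$, embedded in the intermediate Jacobian $JV$. Collino, Naranjo and Pirola proved that, for very general $V$, the primitive Abel--Jacobi invariant of $F-F^-$ has infinite order, and that this cycle is neither algebraically trivial nor homologous to zero on a divisor. We give a short proof which uses no infinitesimal invariant and no degeneration. Along one pencil of cubics the surfaces $F$ map to a fixed abelian threefold. Their images move, because their tangent cones do, and this makes one Abel--Jacobi integral nonconstant. We also shorten the proof that the infinitesimal invariant determines $V$.
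\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

This note concerns the analogue, for cubic threefolds \cite{CG}, of the Ceresa cycle of a curve \cite{Ce}.

The lines on a smooth cubic threefold $V$ form a surface $F$ inside the intermediate Jacobian $JV$. Its image $F^-$ under $-1$ has the same homology class, so the \emph{Fano cycle} $F-F^-$ has an Abel--Jacobi invariant. As $V$ varies this invariant is a normal function, which the Lefschetz decomposition of $H^5(JV)$ splits into components $\nu^1,\nu^3,\nu^5$. The last two are unchanged when $F$ is translated (see \S3). Our aim is a simple proof of the main theorem of Collino, Naranjo and Pirola \cite{CNP}.

\begin{thm}\label{main}
Let $V$ be a very general cubic threefold.
\begin{enumerate}
\item[a)] The point $\nu^5(V)$ has infinite order, so the normal function $\nu^5$ is not torsion. The normal function $\nu^3$ vanishes identically.
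\item[b)] The surfaces $F$ and $F^-$ are not algebraically equivalent in $JV$.
\item[c)] No divisor $W\subset JV$ containing $F$ and $F^-$ satisfies $F-F^-\sim_{hom}0$ in $W$.
\end{enumerate}
\end{thm}

Part b) was first obtained by van der Geer and Kouvidakis \cite{GK}, who specialize the Fourier--Mukai transform to a nodal cubic. The heart of the theorem is that $\nu^5$ is not torsion. In \cite{CNP} this is reached by classifying the deformations of rank two in the Jacobian ring, computing their adjoint forms by means of linear systems on $F$, and inserting the result into the formula of Pirola and Zucconi \cite{PZ} for Griffiths' infinitesimal invariant. We know of no other proof. Fassina's recent computation of the rank of $\nu^5$ \cite{Fa} takes its nonvanishing from \cite{CNP}.

We replace all of these steps by an observation on the pencil
\begin{equation}\label{pencil}
V_t:\quad x_0^3+x_1^3+x_2^3-3t\,x_0x_1x_2+y_0^3+y_1^3=0 .
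\end{equation}
An automorphism of order three yields a map from $JV_t$ onto an abelian threefold $A$ which does not depend on $t$. The image of $F_t$ is a surface whose tangent cone at the origin contains the cone over the plane cubic $x_0^3+x_1^3+x_2^3=3t\,x_0x_1x_2$. These surfaces therefore move, and the volume form of $A$ has nonzero pull-back to the total space of the $F_t$. It follows at once that an Abel--Jacobi integral varies with $t$.

The second theorem of \cite{CNP} is of Torelli type. It is not needed for Theorem \ref{main}, and we prove it separately.

\begin{thm}\label{torelli}
Every smooth cubic threefold $V\subset\bP(T_0JV)$ is determined by the infinitesimal invariant of $\nu^5$ at $V$.
\end{thm}

Several ingredients are borrowed. The pencil (\ref{pencil}), its automorphism, the curves fixed by it and the splitting of $JV_t$ were studied by Roulleau \cite{R}. Differentiating the integral over a bounding chain goes back to Griffiths \cite{G} and to Harris's harmonic volume \cite{H}. Testing whether subvarieties of an abelian variety move by pulling back a holomorphic form to their total space is the idea of the adjoint and volumetric theorems of \cite{CP,PZ}. The proof that $\nu^3=0$ is that of \cite{CNP}, with a shorter lemma on translations, and the use of monodromy for c) is suggested in a remark there. For Theorem \ref{torelli} we keep the strategy of \cite{CNP}, which is to recover the double lines of $V$. Here Hartogs' theorem replaces the separate study of double lines and of Eckardt curves, and a ramification count replaces the proof that the curve of double lines is reduced.

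In \S3 we define the components of the normal function and prove that $\nu^3=0$. The new argument is in \S4, which completes the proof of Theorem \ref{main}. Theorem \ref{torelli} is proved in \S5. No result of \cite{CNP}, \cite{CP} or \cite{PZ} is assumed.

\section{Notation}

\begin{itemize}
\item The ground field is $\bC$. We put $U=\bC^5$ and identify a line of $\bP^4=\bP(U)$ with a two-dimensional subspace of $U$.
\item $B\subset S^3U^*$ is the connected open set of forms $G$ for which $V=\{G=0\}$ is smooth. \emph{Very general} means outside countably many analytic subvarieties of $B$ of positive codimension.
\item $J=JV$, and $\Theta\subset J$ is a symmetric theta divisor, of class $\theta$.
\item Cohomology classes on $J$ are represented by translation invariant forms, and $i_a$ is contraction with a vector $a$.
\item $P^k\subset H^k(J,\bC)$ is the primitive cohomology, that is, the kernel of $\theta^{6-k}$. The Hodge filtration is written $\Fil^\bullet$.
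\item $C\subset F$ is the curve of lines meeting a fixed general line of $V$.
\end{itemize}

\section{The Fano cycle and its periods}

\subsection{Classical facts}
The residue map $L\mapsto\operatorname{Res}(L\,\Omega/G^2)$, where $\Omega$ is the standard twisted volume form of $\bP^4$, identifies $U^*$ with $H^{2,1}(V)=H^{1,0}(J)$. It commutes with the elements of $SL(U)$ that fix $G$. We use it to write $T_0J=U$.

\begin{thm}[Clemens--Griffiths \cite{CG}]\label{CG}
Let $V$ be a smooth cubic threefold.
\begin{enumerate}
\item[a)] $F$ is a smooth connected surface with Albanese variety $J$. The Abel--Jacobi map defined by a base line embeds $F$ in $J$, with class $\theta^3/6$.
\item[b)] For every $m\in F$ the tangent plane $T_mF\subset U$ is $m$ itself. Restriction gives an isomorphism $\Lambda^2U^*\cong H^0(F,K_F)$.
\item[c)] The divisors $\Theta|_F$ and $2C$ are homologous on $F$.
\end{enumerate}
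\end{thm}

Part c) is \cite[Lemma 11.27]{CG}. It holds integrally, since $H^2(F,\bZ)$ has no torsion \cite{Co}. From now on $F\subset J$ denotes any translate of the Abel--Jacobi image.

\subsection{The primitive components}
Choose a $5$-chain $\Gamma$ with $\partial\Gamma=F-F^-$, and put
\[
I(\gamma)=\int_\Gamma\gamma,\qquad \gamma\in H^5(J,\bC)=\theta^2P^1\oplus\theta P^3\oplus P^5 .
\]
The Abel--Jacobi invariant of $F-F^-$ is the class of $I$ in $(\Fil^3H^5)^*/H_5(J,\bZ)$. The components that concern us are
\begin{align*}
\nu^5(V)&=[\gamma\mapsto I(\gamma)]\in(\Fil^3P^5)^*/H_5(J,\bZ),\\
\nu^3(V)&=[\alpha\mapsto I(\theta\wedge\alpha)]\in(\Fil^2P^3)^*/H_3(J,\bZ).
\end{align*}
They vary holomorphically with $V$. (The Lefschetz decomposition is only defined over $\bQ$, so these tori are factors of the intermediate Jacobian of $J$ up to isogeny.)

\begin{lem}\label{translate}
Let $Z$ be a cycle of dimension $k\in\{1,2\}$ on $J$ whose class is proportional to $\theta^{5-k}$. Let $\gamma\in H^{2k+1}(J,\bC)$ satisfy $\theta^{4-k}\wedge\gamma=0$. Then, for every $a\in U$, the integral of $\gamma$ over the chain swept out by the translates $Z+sa$, $0\le s\le1$, is zero.
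\end{lem}

\begin{proof}
The integral is $\int_Zi_a\gamma$, which is a multiple of $\int_J\theta^{5-k}\wedge i_a\gamma$. But
\[
\theta^{5-k}\wedge i_a\gamma=i_a(\theta^{5-k}\wedge\gamma)-(5-k)\,i_a\theta\wedge\theta^{4-k}\wedge\gamma=0.\qedhere
\]
\end{proof}

\begin{prop}\label{nu3}
Translating $F$ changes neither $\nu^5(V)$ nor $\nu^3(V)$. Moreover $\nu^3(V)=0$ for every $V$.
\end{prop}

\begin{proof}
Since $\theta^2$ kills $\theta P^3\oplus P^5$, the first assertion is the case $k=2$ of the lemma.

By Theorem \ref{CG}, $\Theta|_F-2C$ lies in $\Pic^0(F)=\Pic^0(J)$. Translating $F$ adds to it an arbitrary element of this group, so we may assume that it is zero. As $\Theta$ is symmetric, we then have $\Theta\cdot(F-F^-)=2(C-C^-)$ in the Chow group of $J$. The Abel--Jacobi map is compatible with intersection products \cite[II, Proposition 9.23]{V}, so $\nu^3(V)$ is the restriction to $\Fil^2P^3$ of the invariant of $2(C-C^-)$.

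Each $m\in C$ spans a plane with the fixed line, and this plane cuts out a third line $m'\in C$. Plane sections of $V$ are rationally equivalent, so $m+m'$ is constant in $J$. Thus $C^-$ is a translate of $C$. Since $C$ has class $\theta^4/12$, the case $k=1$ of the lemma gives $\nu^3(V)=0$.
\end{proof}

\subsection{Periods in a family}
Consider a family of smooth cubics over a disc $\Delta$ with coordinate $t$, and a holomorphic family $\cF\subset\cJ$ of embeddings $F_t\subset J_t$. As a family of real tori, $\cJ$ is a product $\bT\times\Delta$. We call a form on $\cJ$ \emph{flat} if it is the pull-back of an invariant form on $\bT$. For instance, $\theta$ is flat.

The surfaces $F_s$, for $s$ on a path from $0$ to $t$, sweep out a chain $\Sigma_t$ in $\bT$ with boundary $F_t-F_0$. We define $I_t$ by means of the chain $\Gamma_t=\Gamma_0+\Sigma_t-\Sigma_t^-$, and write $I'_t$ for its derivative with respect to $\operatorname{Re}t$.

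\begin{lem}\label{derivative}
Let $\phi$ be a flat $3$-form which has type $(3,0)$ on $\cJ$ at the points of a fibre $J_{t_0}$. Along $F_{t_0}$ write $\phi|_{\cF}=dt\wedge\omega$, with $\omega$ a $(2,0)$-form on $F_{t_0}$. Then, for every flat $2$-form $\beta$,
\[
I'_{t_0}(\phi\wedge\beta)=2\int_{F_{t_0}}\omega\wedge\beta .
\]
\end{lem}

\begin{proof}
The map $-1$ changes the sign of invariant $5$-forms. Hence $I_t(\phi\wedge\beta)-I_0(\phi\wedge\beta)$ is twice the integral of $\phi\wedge\beta$ over the part of $\cF$ lying above the path. Integrate along the fibres first, and differentiate with respect to the end point.
\end{proof}

\section{The normal function along the Hesse pencil}

\subsection{A fixed abelian threefold}
We apply this to the family (\ref{pencil}), which is smooth over the disc $\Delta=\{|t|<1\}$. Write $U=X\oplus Y$, with coordinates $x_i$ on $X$ and $y_j$ on $Y$. The plane cubics $E_t=V_t\cap\bP(X)$ belong to the Hesse pencil, and their $j$-invariant is not constant. Put
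\[
e=(0,0,0,1,-1)\in Y,\qquad g=\operatorname{diag}(\zeta,\zeta,\zeta,1,1)\in SL(U),\qquad\zeta=\exp(2\pi i/3).
\]
Then $g$ fixes the equation of $V_t$. For each $x\in E_t$ the line $\langle e,x\rangle$ lies on $V_t$ and is preserved by $g$. The line with $x=(1:-1:0)$ lies on every $V_t$, and we take it as the base line. With this choice $g$ acts on $\cJ$ by group automorphisms, extending its action on $\cF$.

The image of the endomorphism $f=g-1$ is a subtorus $A\subset\bT$. In each $J_t$ it is an abelian subvariety with tangent space $X$. Its complex structure does not depend on $t$, because multiplication by $i$ on $X$ is the operator $(2g+1)/\sqrt3$. So $f$ defines a holomorphic map
\[
f:\cJ\longrightarrow A
\]
to a fixed abelian threefold. Let $\phi$ be the pull-back of a nonzero holomorphic $3$-form on $A$. This form is both flat and holomorphic on $\cJ$. It generates $\Lambda^3X^*$ on each fibre, and $g^*\phi=\zeta^3\phi=\phi$.

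\begin{prop}\label{move}
The restriction of $\phi$ to the threefold $\cF$ is not identically zero.
\end{prop}

\begin{proof}
Let $S_t=f(F_t)$. For $x\in E_t$ the point $m=\langle e,x\rangle$ of $F_t$ is fixed by $g$, so $f(m)=0$. By Theorem \ref{CG} b) there is an arc in $F_t$ through $m$ with tangent vector $x$. Its image is an arc in $S_t$ through $0$ with tangent vector $(\zeta-1)x\ne0$. Hence the projectivized tangent cone of $S_t$ at $0$ contains a copy of $E_t$. In particular $S_t$ is a surface, and $E_t$ is one of the finitely many components of that projectivized cone. Since $j(E_t)$ varies, $S_t$ is not constant near $t=0$.

Suppose that $\phi|_{\cF}=0$. Then $f|_{\cF}$ has rank at most $2$ everywhere. Choose a point of $F_0$ at which $f|_{F_0}$ has rank $2$. By the constant rank theorem, $(f,t)$ identifies a neighbourhood of this point in $\cF$ with a product $S'\times\Delta'$, where $S'\subset A$ is a piece of analytic surface. The irreducible surfaces $S_t$, for $t\in\Delta'$, all contain $S'$ and so coincide. This is a contradiction.
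\end{proof}

\subsection{A nonconstant period}

\begin{thm}\label{nontorsion}
For very general $V$ the point $\nu^5(V)$ has infinite order.
\end{thm}

\begin{proof}
By Proposition \ref{move} there is a fibre $F_{t_0}$ along which $\phi|_{\cF}=dt\wedge\omega$ with $\omega\neq0$. The form $\omega$ is a $g$-invariant element of
\[
H^0(K_{F_{t_0}})=\Lambda^2X^*\oplus(X^*\otimes Y^*)\oplus\Lambda^2Y^* .
\]
The eigenvalues of $g^*$ on these summands are $\zeta^2,\zeta,1$, so $\omega\in\Lambda^2Y^*$. Extend $\overline\omega$ from $J_{t_0}$ to a flat form, and put $\gamma=\phi\wedge\overline\omega$.

On $J_{t_0}$ the $g$-invariant form $\theta$ lies in $(X^*\otimes\overline{X^*})\oplus(Y^*\otimes\overline{Y^*})$. The first summand is killed by $\phi$ and the second by $\overline\omega$. Thus $\theta\wedge\gamma=0$ on $J_{t_0}$, and by flatness on every fibre. Since $\phi$ is holomorphic, we have $\gamma\in\Fil^3P^5$ \emph{for every $t$}.

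It follows that whenever $\nu^5(V_t)$ is torsion, $I_t(\gamma)$ belongs to the countable set of periods of $\gamma$ on $H_5(\bT,\bQ)$. But by Lemma \ref{derivative}
\[
I'_{t_0}(\gamma)=2\int_{F_{t_0}}\omega\wedge\overline\omega\neq0,
\]
so the continuous function $t\mapsto I_t(\gamma)$ takes uncountably many values. Hence some $\nu^5(V_t)$ has infinite order. For each $N\geq1$ the equation $N\nu^5=0$ therefore defines a proper analytic subset of the connected manifold $B$.
\end{proof}

Together with Proposition \ref{nu3}, this proves Theorem \ref{main} a).

\subsection{Algebraic equivalence and divisors}
We need two standard facts. The first is that the monodromy group of the family of smooth cubic threefolds is Zariski dense in $Sp_{10}$ \cite{B}. In particular it acts irreducibly on $P^5$.

The second is that the Abel--Jacobi map
\[
AJ:\{\text{two-dimensional cycles homologous to }0\text{ on }W\}\longrightarrow(\Fil^3H^5(W))^*/H_5(W,\bZ)
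\]
is defined for every projective variety $W$, even singular or reducible, and commutes with push-forward; see \cite[\S9]{J}. Indeed, for such a cycle $Z$ the group $H^4(|Z|)$ has type $(2,2)$ and $H^5(|Z|)=0$. So each class in $\Fil^3H^5(W)$ lifts uniquely to $\Fil^3H^5(W,|Z|)$, where it can be evaluated on a chain bounding $Z$.

\begin{thm}\label{support}
Let $V$ be very general. Let $\mu:W\to J$ be a morphism from a projective variety of dimension at most $4$, possibly singular or reducible, and let $Z$ be a two-dimensional cycle homologous to zero on $W$. Then $AJ(\mu_*Z)\neq N\cdot AJ(F-F^-)$ for every $N\geq1$.
\end{thm}

\begin{proof}
Over the universal cover $\widetilde B$ of $B$, identify all the spaces $H^5(J_b,\bQ)$. For a rational subspace $K$, the condition $H^{5,0}(J_b)\subset K_{\bC}$ defines a closed analytic subset of $\widetilde B$. There are countably many $K$, so if the condition holds at a very general point it holds everywhere. The lines $H^{5,0}(J_b)$, for $b\in\widetilde B$, span a nonzero monodromy invariant subspace of $P^5$, hence all of $P^5$. For very general $V$ we conclude that $H^{5,0}(J)\subset K_\bC$ implies $P^5\subset K_\bC$.

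Apply this to the kernel $K$ of $\mu^*:H^5(J,\bQ)\to H^5(W,\bQ)$. Its complexification contains $H^{5,0}(J)$, because $\Fil^5H^5(W)=0$ when $\dim W\le4$ \cite[8.2.4]{D}. Thus $\mu^*P^5=0$, and the primitive component of $AJ(\mu_*Z)=\mu_*AJ(Z)$ is zero. On the other hand $N\nu^5(V)\ne0$ by Theorem \ref{nontorsion}.
\end{proof}

Part c) of Theorem \ref{main} is the case where $\mu$ is the inclusion of a divisor. For b), suppose that $F-F^-$ is algebraically trivial. Then it is rationally equivalent to $\mu_*Z$, where $Z$ is the difference of two members of a family of cycles on $J$ over a smooth connected projective curve, $W$ is the three-dimensional support of that family, and $\mu$ is the projection to $J$. Since $Z$ is homologous to zero on $W$, this contradicts Theorem \ref{support}. The proof of Theorem \ref{main} is complete.

\section{Reconstructing the cubic from the infinitesimal invariant}

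In this section $V$ is any smooth cubic threefold.

\subsection{The infinitesimal invariant}
The polarization identifies $H^{0,1}(J)$ with $U$. The period map then embeds the tangent space $T$ to the moduli of cubics in $S^2U\subset\operatorname{Hom}(H^{1,0},H^{0,1})$. By Griffiths' residue calculus \cite[II, Chapter 6]{V}, $T$ is the annihilator of the five partial derivatives of $G$.

The infinitesimal invariant $\delta\nu^5$ is the linear form on the kernel of $T\otimes P^{3,2}\to P^{2,3}$ obtained by differentiating a local lifting of $\nu^5$ to $(P^5)^*$; see \cite{G} and \cite[II, Chapter 7]{V}. As in \cite{CNP}, the polarized Hodge structure of $J$ and the subspace $T$, which define the domain of $\delta\nu^5$, are regarded as given.

Let $\xi\in T$ and $\gamma\in P^{3,2}$ satisfy $\xi\cdot\gamma=0$, and take a family over a disc with $V_0=V$ and $\partial/\partial t=\xi$ at $0$. Then
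\begin{equation}\label{delta}
\delta\nu^5(\xi\otimes\gamma)=I'_0(\gamma).
\end{equation}
Indeed, up to a constant period, a holomorphic lifting differs from $I_t$ by a functional that vanishes on $\Fil^3P^5(J_t)$. The flat form $\gamma$ lies in this subspace up to $O(t^2)$, so the difference does not contribute to the derivative.

\subsection{The adjoint class of a special line}
Suppose that $T$ contains a nonzero product $\xi=pq$ with $p,q\in U$, that is, $\partial_p\partial_qG=0$. For $x\neq0$ the linear form $\partial_x^2G=2\,dG_x$ is nonzero, because $V$ is smooth. So $p$ and $q$ span a line $\ell$, which is called \emph{special}. In coordinates $u,v,z_0,z_1,z_2$ dual to a basis beginning with $p,q$, we have
\begin{equation}\label{form}
G=\lambda_1u^3+\lambda_2v^3+u^2L_1(z)+v^2L_2(z)+uQ_1(z)+vQ_2(z)+K(z).
\end{equation}
Put $\rho=\partial_p^2G\wedge\partial_q^2G\in\Lambda^2U^*$. For $x=ap+bq$ we have
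\begin{equation}\label{polar}
2\,dG_x=a^2\,\partial_p^2G+b^2\,\partial_q^2G ,
\end{equation}
so $\rho\ne0$. Let $\ell^\perp=\langle z_0,z_1,z_2\rangle$, and denote classes in $\Lambda^2U^*/\Lambda^2\ell^\perp$ by square brackets. Then
\begin{equation}\label{rho}
[\rho]=0\iff\lambda_1=\lambda_2=0\iff\ell\subset V .
\end{equation}

Take a family in the direction $\xi$. Since $\xi$ kills $\ell^\perp$, each $w\in\ell^\perp$ extends to a holomorphic family of classes $w(t)=w+O(t^2)\in H^{1,0}(J_t)$. This family defines a holomorphic function on the universal cover of $\cJ$, linear on the fibres, whose differential along $J_0$ is the flat form $w$. So the flat forms $w\in\ell^\perp$ are holomorphic sections of $\Omega^1_{\cJ}|_{J_0}$. If $\phi$ is the flat extension of $z_0\wedge z_1\wedge z_2$, then along $F=F_0$
\[
\phi|_{\cF}=dt\wedge\omega,\qquad\omega\in H^0(K_F)=\Lambda^2U^* .
\]
Translating $\cF$ by a section of $\cJ$ which vanishes at $0$ with derivative $a\in U$ adds $i_a\phi$ to $\omega$, and $i_a\phi$ is an arbitrary element of $\Lambda^2\ell^\perp$. The class $[\omega]$ is the \emph{adjoint class} of \cite{CP,PZ}.

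\begin{lem}\label{detect}
The class $[\omega]$ is determined by $\delta\nu^5$, $\xi$ and $\phi$.
\end{lem}

\begin{proof}
Choose a basis $w_1,\dots,w_5$ of $U^*$, unitary for $\theta$, with $w_1,w_2,w_3\in\ell^\perp$. For $i<j$ and $j\ge4$ let $\gamma=\phi\wedge\overline w_i\wedge\overline w_j$. Then $\xi\cdot\gamma=0$. Also $\theta^2\wedge\gamma=0$, because $\theta^2\wedge\phi$ is divisible by $\overline w_4\wedge\overline w_5$. Hence $\gamma=\gamma^5+\theta\wedge\alpha$ with $\gamma^5\in P^{3,2}$, $\alpha\in P^3$ and $\xi\cdot\gamma^5=0$.

By Proposition \ref{nu3}, the functional $I_t(\theta\wedge\cdot\,)$ agrees with integration over an integral cycle on $\Fil^2P^3$, and by conjugation on all of $P^3$. So the continuous function $I_t(\theta\wedge\alpha)$ takes countably many values, and is constant. Now (\ref{delta}) and Lemma \ref{derivative} give
\[
\delta\nu^5(\xi\otimes\gamma^5)=I_0'(\gamma)=2\int_F\omega\wedge\overline w_i\wedge\overline w_j .
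\]
As $F$ has class $\theta^3/6$, this is a fixed nonzero multiple of the coefficient of $w_i\wedge w_j$ in $\omega$. These coefficients determine $[\omega]$.
\end{proof}

Recall that a point $x\in V$ lies on infinitely many lines only if it is an Eckardt point \cite[\S8]{CG}. This means that the tangent hyperplane section is a cone with vertex $x$, or equivalently that $\partial_x^2G$ divides $\partial_xG$.

\begin{prop}\label{formula}
For every smooth $V$ and every special line, $[\omega]=c\,[\rho]$ with $c\neq0$.
\end{prop}

\begin{proof}
Fix $p,q$ and the coordinates, and let $G$ vary in the set $M$ of smooth forms (\ref{form}). This is a Zariski open subset of a vector space. All the choices above can locally be made holomorphically in $G$, so $[\omega]$ is a holomorphic function on $M$.

\smallskip
\noindent\emph{First step: $[\omega]=c\,[\rho]$ for a holomorphic function $c$ on $M$.}
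For general $G$ we argue as in \cite[\S4.3]{CNP}. If $m\in F$ meets $\ell$, the forms in $\ell^\perp$ have rank at most $1$ on $T_mF=m$, hence at most $2$ on $T_m\cF$. Therefore $\omega|_m=0$.

Since $G$ is general, $\lambda_1\lambda_2\ne0$ and $\ell$ meets $V$ transversally. By completing the cubes we may assume that $L_1=L_2=0$, with $Q_1,Q_2,K$ general. Let $x=ap+bq$ be a point of $\ell\cap V$. Then $V$ contains the lines joining $x$ to the six points $aQ_1+bQ_2=K=0$ of the plane $u=v=0$. These points are not collinear, so the six lines span the tangent hyperplane at $x$. Hence $i_x\omega\in\bC\,dG_x$.

Take two points $x,y$ of $\ell\cap V$. By transversality $dG_x(y)$ and $dG_y(x)$ are nonzero, and by (\ref{polar}) $\rho$ is a nonzero multiple of $dG_x\wedge dG_y$. So there is a $c$ such that $\omega'=\omega-c\rho$ satisfies $i_x\omega'=0$. Then $i_y\omega'$ is a multiple of $dG_y$ which vanishes at $x$, so it is zero. Thus $\omega'\in\Lambda^2\ell^\perp$.

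By continuity $[\omega]$ and $[\rho]$ are linearly dependent on all of $M$. By (\ref{rho}) their ratio $c$ is holomorphic outside a subset of codimension $2$, and Hartogs' theorem extends it to $M$.

\smallskip
\noindent\emph{Second step: $c\ne0$ if only finitely many lines of $V$ meet $\ell$.}
This is the simplest case of the adjoint theorem of \cite{PZ}. Suppose that $[\omega]=0$, and translate $\cF$ so that $\omega=0$. If $m\in F$ is disjoint from $\ell$, the forms in $\ell^\perp$ have rank $2$ on both $T_mF$ and $T_m\cF$. So they annihilate a unique lifting of $\partial/\partial t$ to $T_m\cF$. These liftings form a holomorphic section of $T_{\cF}|_F$ outside a finite set, which extends to $F$ by Hartogs' theorem. The Kodaira--Spencer class of $F$ therefore vanishes. But it acts on $H^{1,0}(F)$ by $\xi\neq0$, a contradiction.

\smallskip
\noindent\emph{Third step: $c$ has no zeros.}
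By the second step, $c$ can vanish only if $\ell\subset V$ or $\ell$ contains an Eckardt point $ap+bq$. The first condition has codimension $2$ in $M$. In the second case, setting $u=v=0$ shows that $a^2L_1+b^2L_2$ divides $aQ_1+bQ_2$. For fixed $(a:b)$, $L_1$ and $L_2$, this imposes at least three linear conditions on $(Q_1,Q_2)$. As $(a:b)$ varies we again get codimension at least $2$. The zero set of a holomorphic function cannot be so small unless it is empty.
\end{proof}

\subsection{The double lines}
Let $\cD$ be the set of special lines contained in $V$; these are the double lines of \cite{CNP}. We recall from \cite{CG} that six lines of $V$ pass through a general point and that $K_F^2=45$.

\begin{lem}\label{unique}
No cubic other than $V$ contains all the lines of $\cD$.
\end{lem}

\begin{proof}
Let $\pi:\mathcal L\to F$ be the universal line and $\psi:\mathcal L\to V$ the natural map, of degree $6$. For $\ell\in F$, the normal bundle sequence identifies $H^0(N_{\ell/V}(-1))$ with the kernel of the map $U/\ell\to S^2\ell^*$ given by $a\mapsto\partial_aG|_\ell$. If this map is not bijective, its image is annihilated by a nonzero $pq\in S^2\ell$, and $\ell\in\cD$. Otherwise $N_{\ell/V}$, which has degree $0$, is trivial, and $\psi$ is \'etale along $\pi^{-1}(\ell)$. So the ramification divisor $R$ of $\psi$ lies over $\cD$.

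Let $h$ be the pull-back of the hyperplane class. Since $\mathcal L=\bP(T_F)$, we have $K_{\mathcal L}=-2h+2\pi^*K_F$, while $\psi^*K_V=-2h$. Hence $R\sim2\pi^*K_F$, and the cycle $\psi_*R$ has degree $h^2\cdot R=2K_F^2=90$. As $\psi$ has degree $6$, each component of $\psi_*R$ has multiplicity at most $5$. The lines of $\cD$ therefore cover a surface of degree at least $18$, whereas another cubic meets $V$ in a surface of degree at most $9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
The subspace $T$ determines the special lines. By Lemma \ref{detect}, $\delta\nu^5$ determines those whose adjoint class is zero. By Proposition \ref{formula} and (\ref{rho}) these are exactly the lines of $\cD$, and by Lemma \ref{unique} they determine $V$.
\end{proof}

\begin{thebibliography}{CNP}

\bibitem[B]{B} {\sc A.~Beauville}, {\em Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Complex analysis and algebraic geometry (G\"ottingen, 1985), Lecture Notes in Math. 1194, Springer, 1986, pp.~8--18.

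\bibitem[Ce]{Ce} {\sc G.~Ceresa}, {\em $C$ is not algebraically equivalent to $C^-$ in its Jacobian}, Ann. of Math. \textbf{117} (1983), pp.~285--291.

\bibitem[CG]{CG} {\sc C.H.~Clemens, P.A.~Griffiths}, {\em The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972), pp.~281--356.

\bibitem[Co]{Co} {\sc A.~Collino}, {\em The fundamental group of the Fano surface. I, II}, Algebraic threefolds (Varenna, 1981), Lecture Notes in Math. 947, Springer, 1982, pp.~209--220.

\bibitem[CNP]{CNP} {\sc A.~Collino, J.C.~Naranjo, G.P.~Pirola}, {\em The Fano normal function}, J. Math. Pures Appl. \textbf{98} (2012), pp.~346--366; arXiv:1109.1456.

\bibitem[CP]{CP} {\sc A.~Collino, G.P.~Pirola}, {\em The Griffiths infinitesimal invariant for a curve in its Jacobian}, Duke Math. J. \textbf{78} (1995), pp.~59--88.

\bibitem[D]{D} {\sc P.~Deligne}, {\em Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), pp.~5--77.

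\bibitem[Fa]{Fa} {\sc L.~Fassina}, {\em The rank of the Fano normal function via the Fermat cubic}, arXiv:2611.12276 (2026).

\bibitem[GK]{GK} {\sc G.~van der Geer, A.~Kouvidakis}, {\em The rank-one limit of the Fourier--Mukai transform}, Doc. Math. \textbf{15} (2010), pp.~747--763.

\bibitem[G]{G} {\sc P.A.~Griffiths}, {\em Infinitesimal variations of Hodge structure III: determinantal varieties and the infinitesimal invariant of normal functions}, Compos. Math. \textbf{50} (1983), pp.~267--324.

\bibitem[H]{H} {\sc B.~Harris}, {\em Harmonic volumes}, Acta Math. \textbf{150} (1983), pp.~91--123.

\bibitem[J]{J} {\sc U.~Jannsen}, {\em Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. 1400, Springer, 1990.

\bibitem[PZ]{PZ} {\sc G.P.~Pirola, F.~Zucconi}, {\em Variations of the Albanese morphisms}, J. Algebraic Geom. \textbf{12} (2003), pp.~535--572.

\bibitem[R]{R} {\sc X.~Roulleau}, {\em Fano surfaces with 12 or 30 elliptic curves}, Michigan Math. J. \textbf{60} (2011), pp.~313--329; arXiv:1001.4855.

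\bibitem[V]{V} {\sc C.~Voisin}, {\em Hodge theory and complex algebraic geometry I, II}, Cambridge Studies in Advanced Mathematics 76, 77, Cambridge University Press, 2007.

\end{thebibliography}

\end{document}
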